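\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\LL}[1]{\mathbf{L}^1_{#1}}
\newcommand{\nm}[1]{\lVert #1\rVert}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1}\ }

\title{Singular Initial Data for the Hard Sphere Boltzmann Equation:\\
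A Short Proof of Well-posedness and Weak Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Qi recently proved that the inhomogeneous 3-d hard sphere Boltzmann equation is locally well-posed and weakly stable for a class of large data that may be unbounded in velocity. The proof expands the solution over collision trees and replaces the singular data by Maxwellians, leaf by leaf. We give a short, self-contained proof of the full theorem by the contraction principle. The main idea is a norm in which each unit cube of velocities chooses its own window in space. In this norm free transport is bounded, and the collision operator is estimated by counting lattice points. As an application, we deduce Qi's kinetic limit for singular data from the classical Lanford theorem by analytic continuation.
\end{abstract}

\tableofcontents

\section{Introduction}

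In the Boltzmann equation for a dilute gas
\begin{equation}\label{eq:boltzmann}
\partial_tf+v\cdot\nabla_xf=\bQ(f,f),
\end{equation}
the collision operator is a pointwise product in the position $x$ and an integral in the velocity $v$. It is therefore natural to ask for a Cauchy theory in which $f$ is bounded in $x$ and only integrable in $v$.

Global renormalized solutions exist for very general data \cite{DL}, but a recent preprint \cite{OAI} reports that they need not be unique. For large data, the classical local theories give uniqueness under a pointwise Gaussian bound \cite{KS}, \cite[Chapter 5]{GST}, or in Gaussian-weighted uniformly local Sobolev spaces \cite{AMUXY}. Weighted $L^1_vL^\infty_x$ spaces were used near spatially homogeneous solutions in \cite{AEP,GMM}. On the side of particle systems, Lanford's derivation of \eqref{eq:boltzmann} from hard spheres \cite{Lanford} and its developments \cite{GST,BGSS22,BGSS23} also start from a pointwise Gaussian bound.

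Qi \cite{Qi} removed the pointwise bound. The main theorem of \cite{Qi} gives local well-posedness and weak stability in the whole space, for large data in a localized version of $L^1_vL^\infty_x$. Its proof, the only one we know of, occupies \cite[Sections 2--5]{Qi}. It uses an expansion over decorated trees, Carleman's representation, monotonicity properties of iterated collision integrals, seven homogenization lemmas, and an algorithm that orders their application.

In this paper we prove the same theorem from \textit{one bilinear estimate}, Proposition \ref{prop:collision}. The proof is contained in Sections \ref{sec:norm} and \ref{sec:main} and uses only textbook analysis. Section \ref{sec:gas} treats the application to the hard sphere gas, and is the only place where we quote results from the literature. We do not recover the pointwise smoothing estimates of \cite[Proposition 5.3]{Qi}, which are a separate output of the tree method.

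\textit{The equation.} For $(x,v)\in\R^3\times\R^3$ we take $\bQ=\bQ^+-\bQ^-$, where
\begin{equation*}
\begin{split}
\bQ^+(f,g)&:=\int_{\R^3\times\Sph}\big((v_*-v)\cdot\omega\big)_+f(v')g(v_*')\,dv_*d\omega,\\
\bQ^-(f,g)&:=\int_{\R^3\times\Sph}\big((v_*-v)\cdot\omega\big)_+f(v)g(v_*)\,dv_*d\omega,
\end{split}
\end{equation*}
with $v'=v-((v-v_*)\cdot\omega)\omega$ and $v_*'=v_*+((v-v_*)\cdot\omega)\omega$. For fixed $\omega$, the map $(v,v_*)\mapsto(v',v_*')$ is an \textit{orthogonal reflection} of $\R^6$. This reflection, combined with $\omega\mapsto-\omega$, gives the usual weak form
\begin{equation}\label{eq:weakform}
\int\bQ(f,g)\varphi\,dv=\int f(v)g(v_*)\Phi(v,v_*)\,dvdv_*,\quad
\Phi:=\int_{\Sph}\big((v_*-v)\cdot\omega\big)_+\big(\varphi(v')-\varphi(v)\big)d\omega.
\end{equation}
Write $(\bS_tf)(x,v):=f(x-tv,v)$. A mild solution on $[0,T]$ with initial data $f^0$ is a function satisfying
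\begin{equation}\label{eq:mild}
f(t)=\bS_tf^0+\int_0^t\bS_{t-s}\bQ\big(f(s),f(s)\big)ds,\qquad 0\le t\le T.
\end{equation}

\textit{The particle system.} Spheres of diameter $\eps$ move freely on the unit torus $\T^3$ and collide elastically. The flow is defined for almost every $Z_N=(z_1,\dots,z_N)$, $z_i=(x_i,v_i)$, in the set $\mathcal D_N^\eps$ where $|x_i-x_j|>\eps$ for all $i\ne j$ \cite{Alexander}. Put $\mu_\eps:=\eps^{-2}$. Given $g\geq0$, the expectation $\E_{\eps,g}$ refers to the law of $(N,Z_N)$ with density proportional to $\frac{\mu_\eps^N}{N!}\one_{\mathcal D_N^\eps}\prod_ig(z_i)$. The empirical measure is $\pi_t^\eps(\varphi):=\mu_\eps^{-1}\sum_{i\le N}\varphi(z_i(t))$.

\subsection{Statement of the Main Theorem}

\begin{definition}
For $\gamma>0$ and $0<\delta\le+\infty$, the space $\LL{\gamma,\delta}$ of \cite{Qi} is defined by the norm
\begin{equation*}
\nm{f}_{\LL{\gamma,\delta}}:=\sup_{x\in\R^3}\int_{\R^3}\sup_{|y-x|\le\delta}|f(y,v)|\,e^{\gamma|v|^2}dv.
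\end{equation*}
We write $L^\infty\LL{\gamma,\delta}$ for the functions $f(t,x,v)$ for which this norm is bounded in $t$.
\end{definition}

The notation $h_n\rightharpoonup h$ means convergence against bounded continuous functions of $v$. Under a uniform Gaussian moment bound, this is the same as convergence in distributions. The following is \cite[Theorem 1.2]{Qi}, with explicit parameters.

\begin{theorem}\label{th:main}
Let $\gamma,\delta,A>0$. Put $\gamma_*:=\gamma/4$, $\delta_*:=1$ and $T_*:=c_{\gamma,\delta}/(1+A)$, with $c_{\gamma,\delta}>0$ small enough.

\textup{\textbf{[Well-posedness]}} Every $f^0\ge0$ with $\nm{f^0}_{\LL{\gamma,\delta}}\le A$ is the initial data of a non-negative mild solution $f\in L^\infty\LL{\gamma_*,\delta_*}$ on $[0,T_*]$. There is no other mild solution with this data, of any sign, in any space $L^\infty\LL{\gamma',\delta'}$ with $\gamma',\delta'>0$. The local conservation laws hold in the sense of distributions:
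\begin{equation}\label{eq:conservation}
\partial_t\int f\psi\,dv+\nabla_x\cdot\int vf\psi\,dv=0,\qquad \psi(v)=1,\ v,\ |v|^2.
\end{equation}

\textup{\textbf{[Weak Stability]}} Let $f_n^0\ge0$ for $n\le\infty$, with $\nm{f_n^0}_{\LL{\gamma,\delta}}\le A$ for $n<\infty$. Assume that
\begin{equation}\label{eq:weakdata}
f_n^0(x,\cdot)\rightharpoonup f_\infty^0(x,\cdot)\quad\text{for every }x\in\R^3.
\end{equation}
Assume also that there are $\eta_0>0$ and a continuous function $\mathfrak C$ with $\mathfrak C(x,v,0)=0$ such that
\begin{equation}\label{eq:equi}
|f_n^0(x+\eta,v)-f_n^0(x,v)|\le\mathfrak C(x,v,\eta)\quad\text{for all $x,v\in\R^3$, $|\eta|\le\eta_0$, $n\le\infty$}.
\end{equation}
Then $\nm{f_\infty^0}_{\LL{\gamma,\delta}}\le A$, and the corresponding solutions satisfy
\begin{equation}\label{eq:weaksol}
f_n(t,x,\cdot)\rightharpoonup f_\infty(t,x,\cdot)\quad\text{for every }(t,x)\in[0,T_*]\times\R^3.
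\end{equation}
The same is true if $\rightharpoonup$ denotes weak convergence in $L^1(\R^3)$ in both \eqref{eq:weakdata} and \eqref{eq:weaksol}.
\end{theorem}

\subsection{Statement of the Application to the Kinetic Limit}

Functions on $\T^3$ are regarded as periodic functions on $\R^3$. The next statement contains \cite[Theorem 1.3]{Qi}.

\begin{theorem}\label{th:gas}
For $\gamma,A>0$ there is $T_{**}>0$ with the following properties.

\textup{\textbf{[Kinetic Limit]}} Let $f^0\ge0$ be periodic with $\nm{f^0}_{\LL{\gamma,\infty}}\le A$, and let $f$ be the solution given by Theorem \ref{th:main}. For every $\varphi\in C_c(\T^3\times\R^3)$,
\begin{equation}\label{eq:limit}
\lim_{\eps\to0}\ \sup_{t\le T_{**}}\E_{\eps,f^0}\Big|\pi_t^\eps(\varphi)-\int f(t)\varphi\,dxdv\Big|=0.
\end{equation}

\textup{\textbf{[Weak Stability]}} Let $(f_n^0)_{n\le\infty}$ be such data, satisfying \eqref{eq:weakdata} and \eqref{eq:equi}. There is a function $n(\eps)\to\infty$ such that, for the gas with data $f^0_{n(\eps)}$, we have $\pi_t^\eps(\varphi)\to\int f_\infty(t)\varphi\,dxdv$ in probability for all $t\le T_{**}$ and all $\varphi\in C_c(\T^3\times\R^3)$.
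\end{theorem}

\subsection{Idea of the Proof}

The norm of $\LL{\gamma,\delta}$ looks at all velocities through the same window in space. Free transport shears this window, and the transport estimate \cite[Lemma 2.1]{Qi} gives up part of both $\gamma$ and $\delta$, with a constant that blows up as these losses tend to zero. This prevents a direct iteration.

We cut the velocity space into unit cubes, let \textit{each cube choose its own window}, and sum over the cubes. For times $t\le1$ the velocities in one cube travel together, so transport is now bounded without loss. The apparent price is that different cubes of $\bQ^+(f,g)$ are measured at different places. However, for fixed $\omega$ a collision is an isometry, so a pair of incoming cubes feeds only a bounded number of outgoing cubes, and the sum is still controlled. The growth of the cross-section then produces a singularity $(t-s)^{-1/2}$ in \eqref{eq:mild}, which is integrable, and Picard's iteration converges. For weak stability we approximate the data by polynomials in $x$, a class that the iteration preserves.

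Velocity cubes are used throughout \cite{Qi} to freeze positions and to localize collisions. Our norm is suggested by an intermediate sum in the proof of \cite[Lemma 2.1]{Qi}, and is a variant of Wiener's amalgam norms \cite{FS}. The new point is that the collision operator can be estimated in this norm. A Gaussian weight that decreases in time is a classical device \cite{Ukai,GST,AMUXY}, as is the insertion of absolute values to prove non-negativity. The reduction of weak stability to finitely many collisions and bounded velocities follows \cite[Section 5.3]{Qi}. The sources of Section \ref{sec:gas} are described there.

\paragraph{Conventions.} Functions are Borel, and may be complex-valued unless a sign is specified. Suprema in $x$ are true suprema. They are Lebesgue measurable in the other variables, since their superlevel sets are projections of Borel sets. Relations between elements of our spaces hold for all $x$ and all $v$ outside a null set, which may depend on $t$. An integral or series that is not absolutely convergent is given the value $0$; the estimates below, applied to absolute values, show that this affects only such null sets. Constants $C$ may change from line to line, and subscripts indicate their dependence.

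\section{Estimates for Transport and Collisions}\label{sec:norm}

\begin{definition}
For $p\in\Z^3$ let $I_p:=p+[0,1)^3$. For a function $f(x,v)$, a point $k\in\Z^3$ and $\beta>0$, define
\begin{equation*}
f^{[k]}(v):=\sup_{x\in I_k}|f(x,v)|,\qquad
m_{\beta,p}(f):=\sup_{k\in\Z^3}\int_{I_p}f^{[k]}(v)e^{\beta|v|^2}dv,\qquad
\nm{f}_\beta:=\sum_{p\in\Z^3}m_{\beta,p}(f).
\end{equation*}
\end{definition}

This norm is non-decreasing in $|f|$ and in $\beta$. By Tonelli's theorem it satisfies the triangle inequality for series and for integrals. Up to a loss in the weight, it is comparable to the norm of $\LL{\gamma,\delta}$.

\begin{lemma}\label{lem:basic}
For $0<\beta<\gamma$, $\delta>0$ and $0\le t\le1$,
\begin{equation*}
\nm{f}_{\LL{\beta,1}}\le27\nm{f}_\beta,\qquad
\nm{f}_\beta\le C_{\gamma-\beta,\delta}\nm{f}_{\LL{\gamma,\delta}},\qquad
\nm{\bS_tf}_\beta\le27\nm{f}_\beta.
\end{equation*}
\end{lemma}

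\begin{proof}
A cube of side $2$ with edges parallel to the axes meets at most $27$ of the cubes $I_k$. A ball of radius $1$ lies in such a cube, which gives the first inequality. So does the set $I_k-tI_p$, which gives $m_{\beta,p}(\bS_tf)\le27m_{\beta,p}(f)$ and hence the third inequality. Finally, $I_k$ is covered by $C_\delta$ balls of radius $\delta$, so
\begin{equation*}
m_{\beta,p}(f)\le C_\delta\nm{f}_{\LL{\gamma,\delta}}\sup_{v\in I_p}e^{-(\gamma-\beta)|v|^2}.
\end{equation*}
Summing over $p$ gives the second inequality.
\end{proof}

\begin{proposition}\label{prop:collision}
\textup{\textbf{[Collision Estimate]}} Let $0<\beta'<\beta$ and $\kappa:=(1+\beta^{-1/2})(1+(\beta-\beta')^{-1/2})$. Then
\begin{equation*}
\nm{\bQ^\pm(f,g)}_{\beta'}\le 8^3\cdot4\pi\,\kappa\,\nm{f}_\beta\nm{g}_\beta.
\end{equation*}
\end{proposition}

\begin{proof}
The cross-section is at most $(1+|v|)(1+|v_*|)$, and $1+z\le(1+c^{-1/2})e^{cz^2}$ for $z\ge0$, $c>0$. Hence
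\begin{equation}\label{eq:kernel}
\big((v_*-v)\cdot\omega\big)_+e^{\beta'|v|^2}\le\kappa e^{\beta(|v|^2+|v_*|^2)}=\kappa e^{\beta(|v'|^2+|v_*'|^2)}.
\end{equation}
Fix $k,p\in\Z^3$, and put $F:=f^{[k]}e^{\beta|v|^2}$ and $G:=g^{[k]}e^{\beta|v|^2}$. By \eqref{eq:kernel} and the change of variables $(v,v_*)\mapsto(v',v_*')$,
\begin{equation}\label{eq:gain}
\begin{split}
\int_{I_p}\bQ^+(f,g)^{[k]}e^{\beta'|v|^2}dv
&\le\kappa\int\one_{I_p}(v)F(v')G(v_*')\,dvdv_*d\omega\\
&=\kappa\int\one_{I_p}(v')F(v)G(v_*)\,dvdv_*d\omega.
\end{split}
\end{equation}
Split the last integral over the sets $I_q\times I_r$, with $q,r\in\Z^3$. Let $(q',r')$ be the image of $(q,r)$ under the reflection with parameter $\omega$. Since this reflection is an isometry, $|v'-q'|\le\sqrt6<3$ on $I_q\times I_r$. So $v'\in I_p$ forces $|p-q'|_\infty<4$, and \eqref{eq:gain} is at most
\begin{equation*}
\kappa\sum_{q,r\in\Z^3}m_{\beta,q}(f)\,m_{\beta,r}(g)\int_{\Sph}\one_{|p-q'|_\infty<4}\,d\omega.
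\end{equation*}
This expression does not depend on $k$, so it bounds $m_{\beta',p}(\bQ^+(f,g))$. For fixed $(q,r,\omega)$, at most $8^3$ lattice points $p$ satisfy $|p-q'|_\infty<4$. Summing over $p$ proves the estimate for $\bQ^+$. For $\bQ^-$, repeat the argument with the identity map in place of the reflection.
\end{proof}

Given $b>0$ and $0<T\le1$, let the weight decrease from $2b$ to $b$:
\begin{equation*}
\beta(t):=b\,(2-t/T),\qquad \nm{f}_X:=\sup_{0\le t\le T}\nm{f(t)}_{\beta(t)}.
\end{equation*}
The resulting space $X=X_{b,T}$ is complete, since the triangle inequality for series shows that an absolutely convergent series converges to its pointwise sum. Define
\begin{equation*}
\bB^\pm(f,g)(t):=\int_0^t\bS_{t-s}\bQ^\pm\big(f(s),g(s)\big)ds,\qquad\bB:=\bB^+-\bB^-.
\end{equation*}

\begin{lemma}\label{lem:duhamel}
There is $K_b>0$, depending only on $b$, such that $\nm{\bB^\pm(f,g)}_X\le\frac12K_bT\nm{f}_X\nm{g}_X$.
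\end{lemma}

\begin{proof}
Use Lemma \ref{lem:basic}, then Proposition \ref{prop:collision} with $\beta'=\beta(t)$ and $\beta=\beta(s)$. Since $\beta(s)-\beta(t)=b(t-s)/T$,
\begin{equation*}
\nm{\bB^\pm(f,g)(t)}_{\beta(t)}\le C_b\nm{f}_X\nm{g}_X\int_0^t\Big(1+\sqrt{\frac{T}{t-s}}\Big)ds\le3C_bT\nm{f}_X\nm{g}_X.\qedhere
\end{equation*}
\end{proof}

\section{Well-posedness and Weak Stability by Picard Iteration}\label{sec:main}

For initial data $g$, write $\bS g$ for the function $t\mapsto\bS_tg$, and define the Picard iterates
\begin{equation}\label{eq:picard}
\bP_0g:=0,\qquad\bP_{j+1}g:=\bS g+\bB(\bP_jg,\bP_jg).
\end{equation}

\begin{proposition}\label{prop:picard}
Let $b,M>0$ and $T\le\min\{1,(216K_bM)^{-1}\}$. If $\nm{g}_{2b}\le M$, then $\bP_jg$ converges in $X$ to a mild solution $\bP_\infty g$ with initial data $g$. If also $\nm{h}_{2b}\le M$, then for all $j\le\infty$
\begin{equation}\label{eq:rates}
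\nm{\bP_jg-\bP_\infty g}_X\le54M\,2^{-j},\qquad\nm{\bP_jg-\bP_jh}_X\le54\nm{g-h}_{2b}.
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:duhamel}, the map $f\mapsto\bB(f,f)$ has Lipschitz constant at most $108K_bTM\le\frac12$ on the closed ball of radius $54M$ in $X$. It vanishes at $0$, and $\nm{\bS g}_X\le27M$ by Lemma \ref{lem:basic}. So $f\mapsto\bS g+\bB(f,f)$ is a contraction of this ball with constant $\frac12$, which gives the limit and the first bound. The numbers $d_j:=\nm{\bP_jg-\bP_jh}_X$ satisfy $d_0=0$ and $d_{j+1}\le27\nm{g-h}_{2b}+d_j/2$, which gives the second.
\end{proof}

\subsection{Proof of Well-posedness in Theorem \ref{th:main}}

\step{Part 1: Existence.}
Take $b:=\gamma/4$. By Lemma \ref{lem:basic} there is $M=C_{\gamma,\delta}A+1$ such that
\begin{equation}\label{eq:M}
\nm{f^0}_{\LL{\gamma,\delta}}\le A\quad\Longrightarrow\quad\nm{f^0}_{2b}\le\nm{f^0}_{3b}\le M-1.
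\end{equation}
Choose $c_{\gamma,\delta}$ so that Proposition \ref{prop:picard} applies with $T=T_*$. Then $f:=\bP_\infty f^0$ is a mild solution, and $\nm{f(t)}_{\LL{\gamma/4,1}}\le27\nm{f}_X$ for all $t\le T_*$ by Lemma \ref{lem:basic}.

\step{Part 2: Uniqueness.}
Let $\tilde f\in L^\infty\LL{\gamma',\delta'}$ be a mild solution with the same data. By Lemma \ref{lem:basic} there are $b',M'>0$ such that $\nm{f(t)}_{2b'}+\nm{\tilde f(t)}_{2b'}\le M'$ for all $t$. (If the bound on $\tilde f$ is assumed only for almost every $t$, then \eqref{eq:mild}, Lemma \ref{lem:basic} and Proposition \ref{prop:collision} give it for every $t$, with a smaller $b'$.) In the space $X=X_{b',T}$, Lemma \ref{lem:duhamel} yields
\begin{equation*}
\nm{f-\tilde f}_X=\nm{\bB(f-\tilde f,f)+\bB(\tilde f,f-\tilde f)}_X\le K_{b'}TM'\nm{f-\tilde f}_X.
\end{equation*}
Thus $f=\tilde f$ on $[0,T]$ whenever $K_{b'}TM'<1$. Formula \eqref{eq:mild} can be restarted at time $T$ with the same $b'$ and $M'$, and finitely many steps cover $[0,T_*]$.

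\step{Part 3: Non-negativity.}
Return to $X=X_{b,T_*}$. Since $\big||h|-|\tilde h|\big|\le|h-\tilde h|$, the contraction argument of Proposition \ref{prop:picard} also gives a real solution $h\in X$ of
\begin{equation}\label{eq:modified}
h=\bS f^0+\bB^+(|h|,|h|)-\bB^-(h,h).
\end{equation}
Fix $t$. By Fubini's theorem, for almost every $v$, equation \eqref{eq:modified} holds for all $x$, both at time $t$ and at almost every earlier time. For such $v$ and any $x$, let $y(s)$ be the right side of \eqref{eq:modified} at the point $(s,x+sv,v)$. Then $y$ is absolutely continuous on $[0,t]$, and almost everywhere
\begin{equation*}
y'=G-Ry,\qquad G:=\bQ^+(|h|,|h|)(s,x+sv,v),\qquad R:=\pi\int|v-v_*|\,h(s,x+sv,v_*)\,dv_*.
\end{equation*}
Here $G\geq0$, and $R$ is real and bounded. So $y(s)\exp(\int_0^sR)$ is non-decreasing, and it starts from $f^0(x,v)\ge0$. Hence $h(t)\ge0$. Equation \eqref{eq:modified} now reduces to \eqref{eq:mild}, and $f=h\geq0$ by uniqueness.

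\step{Part 4: Conservation laws.}
By Section \ref{sec:norm}, the functions $f$, $\bQ^\pm(f,f)$ and $\bB^\pm(f,f)$ have a Gaussian moment in $v$ bounded uniformly in $(t,x)$. Let $\phi\in C_c^\infty((0,T_*)\times\R^3)$. We may therefore multiply \eqref{eq:mild} by $\psi(v)(\partial_t+v\cdot\nabla_x)\phi$ and integrate along characteristics, to obtain
\begin{equation*}
\int f\psi\,(\partial_t+v\cdot\nabla_x)\phi\,dtdxdv=-\int\phi\,\Big(\int\bQ(f,f)\psi\,dv\Big)dtdx.
\end{equation*}
Symmetrize \eqref{eq:weakform} under $(v,v_*,\omega)\mapsto(v_*,v,-\omega)$. Since $\psi(v')+\psi(v_*')=\psi(v)+\psi(v_*)$, the inner integral vanishes. This proves \eqref{eq:conservation}.\qed

\subsection{Proof of Weak Stability in Theorem \ref{th:main}}

We treat the two meanings of $\rightharpoonup$ together. A test function $\varphi(v)$ is bounded and continuous for the first, and bounded and measurable for the second.

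Call a sequence $(g_n)_{n\le\infty}$ \textit{elementary} if it is a finite sum of sequences $\alpha(t,x)h_n(v)$, where $\alpha$ is a polynomial independent of $n$, the $h_n$ are bounded in $L^1$ and supported in a common ball, and $h_n\rightharpoonup h_\infty$. For such a sequence, $g_n(t,x,\cdot)\rightharpoonup g_\infty(t,x,\cdot)$ at every $(t,x)$.

\begin{lemma}\label{lem:elementary}
If $(g_n)$ is an elementary sequence of initial data, then for every finite $j$ the recursion \eqref{eq:picard} defines an elementary sequence $(\bP_jg_n)$.
\end{lemma}

\begin{proof}
We show that $\bS$ and $\bB$ preserve elementary sequences. We have $\bS_t(\alpha h_n)=\alpha(x-tv)h_n(v)$ and
\begin{equation*}
\bB(\alpha h_n,\tilde\alpha\tilde h_n)=\Big(\int_0^t(\alpha\tilde\alpha)\big(s,x-(t-s)v\big)ds\Big)\,\bQ(h_n,\tilde h_n)(v).
\end{equation*}
In both formulas the first factor is a polynomial in $(t,x,v)$, and powers of $v$ can be absorbed into the second factor. The functions $\bQ(h_n,\tilde h_n)$ are bounded in $L^1$ and supported in a common ball, so it remains to check that they converge weakly to $\bQ(h_\infty,\tilde h_\infty)$.

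By \eqref{eq:weakform}, we must pass to the limit in the integral of $h_n\otimes\tilde h_n$ against $\Phi$. If $\varphi$ is continuous, so is $\Phi$, and we approximate it by polynomials in $(v,v_*)$, uniformly on the common support. In the case of weak $L^1$ convergence, $(h_n)$ and $(\tilde h_n)$ are uniformly integrable by the Dunford--Pettis theorem. Then so is $(h_n\otimes\tilde h_n)$, and the convergence extends from continuous $\Phi$ to locally bounded measurable $\Phi$.
\end{proof}

\step{Step 1: The bound on the limiting data.}
Take finitely many points $x_i$ in a ball of radius $\delta$. The integral $\int\max_if_n^0(x_i,v)e^{\gamma|v|^2}dv$ is the supremum of $\sum_i\int f_n^0(x_i,v)\phi_i(v)dv$ over real $\phi_i\in C_c$ with $\sum_i|\phi_i|\le e^{\gamma|v|^2}$. By \eqref{eq:weakdata} it is at most $A$ for $n=\infty$ as well. Since $f_\infty^0$ is continuous in $x$, letting the $x_i$ exhaust a countable dense subset of the ball gives $\nm{f^0_\infty}_{\LL{\gamma,\delta}}\le A$.

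\step{Step 2: Finitely many iterations and bounded velocities.}
Fix $(t_0,x_0)\in[0,T_*]\times\R^3$, a test function with $|\varphi|\le1$, and $0<\sigma<1$. The functional $\ell(h):=\int h(t_0,x_0,v)\varphi(v)dv$ satisfies $|\ell(h)|\le\nm{h}_X$. Choose $j$ with $54M2^{-j}\le\sigma$. Let $\chi(v)$ be a continuous cutoff with values in $[0,1]$, equal to $1$ for $|v|\le\rho/2$ and to $0$ for $|v|\ge\rho$. By \eqref{eq:M} we can fix $\rho$ so large that, for all $n\le\infty$,
\begin{equation*}
\nm{(1-\chi)f_n^0}_{2b}\le e^{-b\rho^2/4}\nm{f_n^0}_{3b}\le\sigma.
\end{equation*}
Then \eqref{eq:rates} gives
\begin{equation}\label{eq:first}
\big|\ell(f_n)-\ell\big(\bP_j(\chi f_n^0)\big)\big|\le55\sigma,\qquad n\le\infty.
\end{equation}
Suppose $g$ vanishes for $|v|>\rho$. By conservation of energy and induction on $i$, the iterate $\bP_ig$ vanishes for $|v|>2^i\rho$. Since $T_*\le1$, a second induction shows that $\bP_ig(t,x,\cdot)$ depends only on the values of $g$ at positions within distance $2^{i+1}\rho$ of $x$. Hence
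\begin{equation}\label{eq:local}
\ell(\bP_jg)=\ell\big(\bP_j(\one_Ug)\big),\qquad U:=\{x:|x-x_0|\le2^{j+1}\rho\}.
\end{equation}

\step{Step 3: Approximation by polynomials.}
As $\eta\to0$, the function $\mathfrak C$ tends to $0$ uniformly for $x\in U$ and $|v|\le\rho$. Take a finite continuous partition of unity $(\theta_i)$ on $U$, and points $x_i\in\operatorname{supp}\theta_i$. If the supports are small enough, then \eqref{eq:equi} makes $\sum_i\theta_i(x)f_n^0(x_i,v)$ as close to $f_n^0(x,v)$ as we wish, uniformly in $n\le\infty$, $x\in U$ and $|v|\le\rho$. Next, approximate each $\theta_i$ uniformly on $U$ by a polynomial $\alpha_i$. On $U$ this changes the sum by at most $A\sum_i\sup_U|\theta_i-\alpha_i|$ in the norm $\nm{\cdot}_{2b}$. We can therefore arrange that
\begin{equation*}
g_n(x,v):=\chi(v)\sum_i\alpha_i(x)f_n^0(x_i,v)\quad\text{satisfies}\quad\nm{\one_U(g_n-\chi f_n^0)}_{2b}\le\sigma,\qquad n\le\infty.
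\end{equation*}
In particular $\nm{\one_Ug_n}_{2b}\le M$. Combining \eqref{eq:first}, \eqref{eq:local} and \eqref{eq:rates}, we get
\begin{equation*}
|\ell(f_n)-\ell(\bP_jg_n)|\le109\sigma,\qquad n\le\infty.
\end{equation*}
The sequence $(g_n)$ is elementary by \eqref{eq:weakdata}, so $\ell(\bP_jg_n)\to\ell(\bP_jg_\infty)$ by Lemma \ref{lem:elementary}. It follows that $\limsup_n|\ell(f_n)-\ell(f_\infty)|\le218\sigma$. Letting $\sigma\to0$ proves \eqref{eq:weaksol}, and completes the proof of Theorem \ref{th:main}.\qed

\section{Kinetic Limit of the Hard Sphere Gas by Analytic Continuation}\label{sec:gas}

As in \cite[Section 6]{Qi}, we use the cluster expansion on trajectories of \cite{BGSS22}. Lemmas \ref{lem:volume} and \ref{lem:cgf} are versions of the estimates in \cite{BGSS22}, and the observation that they need only an $L^1_vL^\infty_x$ bound is Qi's. We then replace the elimination of recollisions and the identification of the limiting series by Vitali's theorem, a standard tool in equilibrium statistical mechanics. This reduces the problem to small smooth data. We quote two classical results.

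\begin{theorem}\label{th:lanford}
\textup{\textbf{[Lanford]} (\cite{Lanford}; see \cite{GST} and \cite[Section 1.2]{BGSS23})} There is $c>0$ with the following property. Let $g\in C_c^\infty(\T^3\times\R^3)$ satisfy $0\le g\le C_0e^{-|v|^2}$. Then there is a mild solution $f$ on $[0,c/C_0]$ with data $g$, bounded by a Gaussian in $v$. For each $\varphi\in C_c$, we have $\E_{\eps,g}[\pi_t^\eps(\varphi)]\to\int f(t)\varphi\,dxdv$ as $\eps\to0$, uniformly on this interval.
\end{theorem}

This theorem is usually written for $g$ of mass one. Changing the mass amounts to changing the constant $\mu_\eps\eps^2$, the inverse mean free path, which we have absorbed into $g$.

\begin{theorem}\label{th:KP}
\textup{\textbf{[Koteck\'y--Preiss Criterion]} (\cite[Theorem 1]{Ueltschi})} Let $\bar\nu$ be a positive measure on a space with a measurable symmetric relation $\sim$. Let $a\ge0$ satisfy $\int e^ad\bar\nu<\infty$ and
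\begin{equation}\label{eq:KP}
\int\one_{\lambda\sim\lambda'}\,e^{a(\lambda')}d\bar\nu(\lambda')\le a(\lambda)\quad\text{for all }\lambda.
\end{equation}
Then for every complex measure $\nu$ with $|\nu|\le\bar\nu$,
\begin{equation*}
\sum_{k\ge0}\frac1{k!}\int\prod_{i<j}\one_{\lambda_i\not\sim\lambda_j}\,d\nu^{\otimes k}=e^{L(\nu)},\qquad L(\nu):=\sum_{k\ge1}\int\phi_k\,d\nu^{\otimes k}.
\end{equation*}
The $\phi_k$ are real symmetric functions determined by $\sim$, and $\sum_{k\ge1}k\int|\phi_k(\lambda,\cdot)|\,d\bar\nu^{\otimes(k-1)}\le e^{a(\lambda)}$.
\end{theorem}

Replacing $\nu$ by $\nu'$ in one factor at a time, we deduce that for $|\nu|,|\nu'|\le\bar\nu$
\begin{equation}\label{eq:Llip}
|L(\nu)-L(\nu')|\le\int e^a\,d|\nu-\nu'|.
\end{equation}

\subsection{Bounds on the Cumulant Generating Functional}

Fix $t\geq0$. A \textit{cluster} is a configuration $\lambda=Z_n\in\mathcal D_n^\eps$ whose collision graph on $[0,t]$ is connected when its $n$ spheres evolve alone. Write $\lambda\sim\lambda'$ if, each evolving alone, a center in $\lambda$ comes within distance $\eps$ of a center in $\lambda'$ during $[0,t]$. Put $w_i:=1+|v_i|^2$ and $w(\lambda):=\sum_iw_i$. This sum is conserved by the flow. We denote by $\lambda+y$ the translate of $\lambda$ by $y\in\T^3$.

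\begin{lemma}\label{lem:volume}
\textup{(i)} The set $\{y:\lambda\sim\lambda'+y\}$ has measure at most $2\pi\eps^2(t+\eps)w(\lambda)w(\lambda')$.

\textup{(ii)} For almost all $(v_1,\dots,v_n)$ and any $x_1$, the set of $(x_2,\dots,x_n)$ for which $Z_n$ is a cluster has measure at most $(2\pi\eps^2t)^{n-1}w(Z_n)^{n-2}\prod_iw_i$.
\end{lemma}

\begin{proof}
Let $J$ be a time interval. The translations $y$ that produce a contact between $\lambda$ and $\lambda'+y$ during $J$ are covered by the maps $(s,\omega)\mapsto x_i(s)-x_j(s)+\eps\omega$ on $J\times\Sph$, with $i\in\lambda$ and $j\in\lambda'$. The Jacobians are $\eps^2|(v_i(s)-v_j(s))\cdot\omega|$. Since $|v_i-v_j|\le w_iw_j$, these translations have measure at most
\begin{equation}\label{eq:sweep}
2\pi\eps^2|J|\,w(\lambda)w(\lambda').
\end{equation}
Overlaps at time $0$ add at most $\frac43\pi\eps^3$ for each pair $(i,j)$. This proves (i).

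For a set $S$ of labels, let $W_t(S)$ be the measure of the positions for which $S$ forms a cluster on $[0,t]$. By translation invariance, fixing one position does not change this number. Let $|S|\ge2$. At the time when the graph becomes connected, two clusters $S_1,S_2$ that partition $S$ meet for the first time. Average over translations of $S_2$, and apply \eqref{eq:sweep} to the interval $J$ of times $s\le t$ such that both are clusters on $[0,s]$. This gives
\begin{equation*}
W_t(S)\le2\pi\eps^2\sum_{\{S_1,S_2\}}w(S_1)w(S_2)\int_0^tW_s(S_1)W_s(S_2)\,ds.
\end{equation*}
Let $\tau(S)$ be the sum, over all trees on $S$, of the product of $w_iw_j$ over the edges $\{i,j\}$. Cutting one edge shows that $\sum_{\{S_1,S_2\}}w(S_1)w(S_2)\tau(S_1)\tau(S_2)=(|S|-1)\tau(S)$. By induction, $W_t(S)\le(2\pi\eps^2t)^{|S|-1}\tau(S)$. Cayley's formula $\tau(S)=w(S)^{|S|-2}\prod_{i\in S}w_i$ now gives (ii).
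\end{proof}

Let $\mathcal B$ be the set of periodic complex $g$ with $\nm{g}_{\LL{\gamma,\infty}}\le4A$, and write $|g|_\beta:=\int_{\T^3\times\R^3}|g|e^{\beta|v|^2}dxdv$. Fix a real function $\varphi(x,v)$ with $|\varphi|\le1$. For $g\in\mathcal B$ and complex $\zeta$ with $|\zeta|\le1$, define a measure on clusters and a functional by
\begin{equation*}
d\nu_{g,\zeta}:=\frac{\mu_\eps^n}{n!}\prod_{i\le n}\Big(g(z_i)e^{\zeta\varphi(z_i(t))}\Big)dZ_n\quad\text{on clusters of size }n,\qquad
\Lambda^\eps_t(g,\zeta):=\mu_\eps^{-1}L(\nu_{g,\zeta}).
\end{equation*}

\begin{lemma}\label{lem:cgf}
If $t$ and $\eps$ are small enough in terms of $(\gamma,A)$, then Theorem \ref{th:KP} applies to these measures, and
\begin{equation}\label{eq:cgf}
|\Lambda_t^\eps(g,\zeta)-\Lambda_t^\eps(h,\zeta)|\le C_\gamma|g-h|_\gamma,\qquad g,h\in\mathcal B,\quad|\zeta|\le1.
\end{equation}
Moreover $\Lambda^\eps_t(0,\zeta)=0$, and $(u,\zeta)\mapsto\Lambda_t^\eps(ug,\zeta)$ is holomorphic for $|u|,|\zeta|<1$.
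\end{lemma}

\begin{proof}
Put $F(v):=\sup_x(|g|+|h|)$, so that $|F|_\gamma\le8A$. Take $d\bar\nu:=\frac{(e\mu_\eps)^n}{n!}\prod_iF(v_i)\,dZ_n$ on clusters of size $n$, and $a:=\gamma w/4$. We have $\frac{w^{n-1}}{(n-1)!}\le(4/\gamma)^{n-1}e^{\gamma w/4}$ and $\prod_iw_i\le(2/\gamma)^ne^{\gamma w/2}$. So for $H\ge0$ and small $t$, Lemma \ref{lem:volume}(ii) gives
\begin{equation}\label{eq:sum}
\sum_{n\ge1}\frac{(e\mu_\eps)^n}{(n-1)!}\int_{\text{clusters}}we^aH(z_1)\prod_{i\ge2}F(v_i)\,dZ_n
\le\mu_\eps|H|_\gamma\sum_{n\ge1}C_\gamma^n(At)^{n-1}\le C_\gamma\mu_\eps|H|_\gamma.
\end{equation}
With $H=F$ we get $\int we^ad\bar\nu\le C_\gamma A\mu_\eps$. Since $\bar\nu$ and $a$ are translation invariant, Lemma \ref{lem:volume}(i) bounds the left side of \eqref{eq:KP} by $C_\gamma A(t+\eps)w(\lambda)$. This is at most $a(\lambda)$ for small $t$ and $\eps$. The series for $L$ then converges uniformly in $(u,\zeta)$, which gives holomorphy. Finally, replace $g$ by $h$ in one factor at a time and use the symmetry between labels. This bounds $\int e^ad|\nu_{g,\zeta}-\nu_{h,\zeta}|$ by \eqref{eq:sum} with $H=|g-h|$, and \eqref{eq:Llip} yields \eqref{eq:cgf}.
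\end{proof}

\subsection{Proof of Theorem \ref{th:gas}}

Choose $T_{**}\le1$ so that Lemma \ref{lem:cgf}, and Proposition \ref{prop:picard} with $b=\gamma/4$, apply to all data in $\mathcal B$ on $[0,T_{**}]$. We may assume that $\varphi\in C_c$ is real with $|\varphi|\le1$.

\step{Step 1: Reduction to the expectation.}
The connected components of the collision graph of the gas are clusters, no two of which are related by $\sim$. Conversely, such clusters evolve together as they do alone. Summing over partitions of the labels gives
\begin{equation*}
e^{L(\nu_{g,\zeta})}=\sum_{N\ge0}\frac{\mu_\eps^N}{N!}\int_{\mathcal D_N^\eps}\prod_{i\le N}\Big(g(z_i)e^{\zeta\varphi(z_i(t))}\Big)dZ_N.
\end{equation*}
So for $g\ge0$, the variable $\pi_t^\eps(\varphi)$ has mean $\partial_\zeta\Lambda_t^\eps(g,0)$ and variance $\mu_\eps^{-1}\partial_\zeta^2\Lambda_t^\eps(g,0)$. By \eqref{eq:cgf} and Cauchy's estimates, the variance is $O(\eps^2)$, uniformly in $t$. To prove \eqref{eq:limit}, it remains to show that $\sup_t|D_t^\eps(f^0)|\to0$, where
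\begin{equation*}
D_t^\eps(g):=\partial_\zeta\Lambda_t^\eps(g,0)-\int\bP_\infty g(t)\,\varphi\,dxdv,\qquad g\in\mathcal B.
\end{equation*}

\step{Step 2: Reduction to smooth data.}
Apply \eqref{eq:kernel} at a fixed $x$, use $\int|h(x,v)|e^{\beta|v|^2}dv\le\nm{h}_\beta$, and integrate over $\T^3$. This bounds both $|\bQ^\pm(g,h)|_{\beta'}$ and $|\bQ^\pm(h,g)|_{\beta'}$ by $4\pi\kappa|g|_\beta\nm{h}_\beta$. Also, $\bS_t$ preserves $|\cdot|_\beta$. For $g,h\in\mathcal B$, the computations in Lemma \ref{lem:duhamel} and Proposition \ref{prop:picard} therefore show that the finite number $d:=\sup_t|\bP_\infty g(t)-\bP_\infty h(t)|_{\beta(t)}$ satisfies $d\le|g-h|_\gamma+d/2$. Together with \eqref{eq:cgf}, this gives
\begin{equation}\label{eq:Dlip}
|D_t^\eps(g)-D_t^\eps(h)|\le C_\gamma|g-h|_\gamma,\qquad g,h\in\mathcal B.
\end{equation}
Truncate $f^0$ to $|v|\le\rho$ and mollify it in $(x,v)$ at a small scale $r$. The norm in $\LL{\gamma,\infty}$ grows by a factor of at most $e^{\gamma(2\rho r+r^2)}$. So $f^0$ is a limit, for $|\cdot|_\gamma$, of non-negative $g\in C_c^\infty$ with $\nm{g}_{\LL{\gamma,\infty}}\le2A$. By \eqref{eq:Dlip} it suffices to treat such $g$.

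\step{Step 3: Reduction to small data.}
Take any sequences $\eps_k\to0$ and $t_k\in[0,T_{**}]$. The functions $u\mapsto D_{t_k}^{\eps_k}(ug)$ are holomorphic in the disc $|u|<2$. Indeed, Lemma \ref{lem:cgf} applies to $2g$, and $\bP_\infty(ug)$ is the uniform limit of the iterates $\bP_j(ug)$, which are polynomials in $u$. These functions are uniformly bounded, by \eqref{eq:Dlip} with $h=0$.

For small $u>0$, Theorem \ref{th:lanford} applies to $ug$ on $[0,1]$. By the uniqueness in Theorem \ref{th:main}, its solution is $\bP_\infty(ug)$ on $[0,T_{**}]$. Hence $D_{t_k}^{\eps_k}(ug)\to0$ for all small $u>0$. By Vitali's theorem the same holds in the whole disc, and in particular at $u=1$. This proves \eqref{eq:limit}.

\step{Step 4: Weak stability.}
Let $(\varphi_i)$ be a sequence dense in $C_c$ for the uniform norm. By \eqref{eq:limit} we can let $n(\eps)\to\infty$ so slowly that, for every $i$,
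\begin{equation*}
\sup_{t\le T_{**}}\E_{\eps,f^0_{n(\eps)}}\Big|\pi_t^\eps(\varphi_i)-\int f_{n(\eps)}(t)\varphi_i\,dxdv\Big|\longrightarrow0.
\end{equation*}
The masses of the $f_n(t)$ are uniformly bounded, and so are the expectations of $\pi_t^\eps(1)$, by Lemma \ref{lem:cgf} with $\varphi=1$. The limit therefore extends to all $\varphi\in C_c$. Finally, $\int f_n(t)\varphi\,dxdv\to\int f_\infty(t)\varphi\,dxdv$ by \eqref{eq:weaksol} and dominated convergence in $x$.\qed

\end{document}
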